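\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\colim}{colim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Sit}[Le]{Situation}

\title{Test modules of tame unit $F$-crystals via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 13A35; Secondary 14F10, 14B05}

\begin{document}

\begin{abstract}
We give a short proof of St\"abler's comparison theorem: for a unit $F$-crystal that is tame along a smooth hypersurface, Stadnik's $V$-filtration is a shift of the test module filtration, and $Gr_V^0$ corresponds to $Gr_\tau^1$. The proof rests on one formula for the valuation of an element expanded in a $p$-basis. It works over any perfect field and for all rational indices.
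\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface in a smooth complex variety gives rise to two filtrations with rational indices, the multiplier ideals and the $V$-filtration of Kashiwara and Malgrange. Budur and Saito \cite{BuS} showed that the first can be read off from the second. Both have counterparts in characteristic $p>0$. Multiplier ideals are replaced by Blickle's test modules of Cartier modules \cite{Bli}, and Stadnik \cite{Stadnik} constructed a $V$-filtration on $j_\ast \mathcal{M}$, where $j$ is the inclusion of the complement of a smooth hypersurface $V(x) \subseteq \Spec R$ and $\mathcal{M}$ is a tame unit $F$-crystal. The main theorem of St\"abler's paper \cite[Theorem 5.23]{St17} says that, over an algebraically closed field,
\[ V^t j_\ast \mathcal{M} \otimes \omega_R = \tau(j_\ast \mathcal{M} \otimes \omega_R, x^{t+1-\eps}) \quad \text{for } t \geq -1 \text{ and } 0 < \eps \ll 1, \]
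and that the unit $F$-crystal $Gr_V^0$ corresponds to the Cartier crystal $Gr_\tau^1$.

St\"abler reduces to Kummer coverings by Abhyankar's lemma and \'etale descent, and then recovers both filtrations as Galois invariants. This requires transformation rules for test modules under \'etale and finite flat morphisms, a rule for extracting roots of $x$, and a number of compatibilities between duality, Cartier structures and the Galois action. The transformation rules have since been generalized (\cite{BS}, \cite{CS1}, \cite{CS2}), but we know of no other proof of the comparison. Takeuchi's recent work on test modules and Bernstein--Sato roots of unit $F$-modules \cite{Tak} leaves $V$-filtrations aside.

Here we prove the theorem directly from the definitions. In local coordinates $x = x_1, \ldots, x_d$, every section of $j_\ast\mathcal{M}$ has a unique expansion $m = \sum_a \bx^a \alpha(m_a)$ with $0 \leq a_i < p$, where $\alpha$ is the Frobenius of $\mathcal{M}$. Tameness prevents cancellation in this sum, so the order function $v$ of the $V$-filtration satisfies
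\[ v(m) = \min_a \, (a_1 + p\, v(m_a)). \]
The Cartier operator $\kappa$ extracts the coefficient with $a = (p-1, \ldots, p-1)$. Hence the modules $W^s = V^{s-1} \otimes \omega_R$ satisfy $\kappa(W^{ps}) = W^s$, and this identity shows that $W^{>s}$ has the minimality property that defines the test module.

A trivializing covering serves only to supply the valuation. We need no Kummer theory, group actions, descent or transformation rules, and we do not invoke the existence or discreteness theorems for test modules. The argument applies over every perfect field and to every $t \in \mathbb{Q}$, and it reproves the existence of Stadnik's filtration along the way. No result of \cite{St17} is used. Its theorems on general nil-isomorphisms and on smooth pullbacks are not discussed here.

Several ingredients are borrowed. For Kummer coverings Stadnik defines his filtration by a valuation, and Lemma \ref{VIsValuation} adapts his uniqueness argument \cite[Proposition 3.8]{Stadnik}. The relation $\kappa(W^{ps}) = W^s$ is one of the axioms by which St\"abler characterized the test module filtration of a coherent $F$-regular Cartier module \cite[Definition 2.1, Theorem 3.3]{St16}; Proposition \ref{Minimality} is a direct version of that idea. Computing test ideals from expansions in a $p$-basis goes back to \cite{BMS}. Lemma \ref{NoCancellation} uses the classical argument for the fundamental inequality of valuation theory, and Lemma \ref{FRegular} is the strong $F$-regularity of regular rings \cite{HH}.

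The definitions are collected in Section \ref{SectionDefinitions}. In Section \ref{SectionCartier} we determine how $\kappa$ acts on the $V$-filtration, and in Section \ref{SectionComparison} we deduce the comparison (Theorem \ref{Main}).

\subsection*{Conventions}
We fix a perfect field $k$ of characteristic $p>0$ and a smooth $k$-algebra $R$. Working on one component at a time, we take $R$ to be a domain, of dimension $d$. We also fix $0 \neq x \in R$ with $R/(x)$ smooth and write $j: D(x) \to \Spec R$ for the inclusion. The letter $F$ stands for the absolute Frobenius, and unmarked tensor products are over $R$. For a descending $\mathbb{Q}$-indexed filtration $V$ we put $V^{>t} = \bigcup_{t'>t} V^{t'}$ and $Gr_V^t = V^t/V^{>t}$.

\section{Cartier modules and unit $F$-modules}
\label{SectionDefinitions}

A \emph{Cartier module} is an $R$-module $N$ with an additive map $\kappa: N \to N$ such that $\kappa(f^p n) = f \kappa(n)$ for $f \in R$ and $n \in N$. It is \emph{locally nilpotent} if it is a union of Cartier submodules each killed by a power of $\kappa$. The basic example of a Cartier module is $\omega_R = \Omega^d_{R/k}$ with the Cartier operator $\kappa_R$, which has the following local description (cf.\ \cite[Theorem 7.2]{Katz}).

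Zariski locally $R$ has \emph{coordinates}, that is, it is \'etale over a polynomial ring $k[x_1, \ldots, x_d]$. Near a point of $V(x)$ we may take $x_1 = x$, and then $x_2, \ldots, x_d$ are coordinates on $R/(x)$. For $q = p^e$ the monomials $\bx^a = x_1^{a_1} \cdots x_d^{a_d}$ with $0 \leq a_i < q$ form a basis of $R$ over $R^q$. With $\delta = dx_1 \wedge \cdots \wedge dx_d$ one has, for these $a$,
\begin{equation}
\label{CartierLocal}
\kappa_R^e(f^q \bx^a \delta) = \begin{cases} f \delta & \text{if } a = (q-1, \ldots, q-1), \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

A \emph{unit $R[F]$-module} is an $R$-module $M$ with a $p$-linear map $\alpha: M \to M$ whose linearization $F^\ast M \to M$ is bijective. It is a \emph{unit $R[F]$-crystal} if it is finitely generated over $R$, in which case it is locally free \cite{EK}. The Cartier module corresponding to $M$ in the sense of \cite[Section 5]{BB} is $M \otimes \omega_R$ with
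\begin{equation}
\label{CartierOnM}
\kappa(\alpha(m) \otimes \eta) = m \otimes \kappa_R(\eta).
\end{equation}
The elements $\alpha(m) \otimes \eta$ generate $M \otimes \omega_R$ as a group, so this determines $\kappa$.

From now on $\mathcal{M}$ is a unit $R_x[F]$-crystal, and we put
\[ M = j_\ast \mathcal{M}, \qquad E = M \otimes \omega_R. \]
Multiplication by $x$ is bijective on both modules.

\subsection*{Test modules}
Let $s \in \mathbb{Q}_{\geq 0}$. For an $R$-submodule $P$ of a Cartier module put
\[ \mathcal{C}_+ P = \sum_{e \geq 1} \kappa^e(x^{\lceil sp^e \rceil} P), \]
and call $P$ \emph{$s$-stable} if $\mathcal{C}_+ P \subseteq P$. If $N$ is a finitely generated Cartier module, the chain $\mathcal{C}_+^h N$ is eventually constant \cite[Proposition 2.13]{Bli}, with value $\underline{N}$. The \emph{test module} $\tau(N, x^s)$ is the smallest $s$-stable submodule of $N$ that agrees with $\underline{N}$ at the generic points of $\Supp \underline{N}$ \cite[Definition 3.1]{Bli}.

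\begin{Def}[{\cite[Definition 3.6]{St17}}]
\label{DefTau}
A \emph{model} of $E$ is a finitely generated Cartier submodule $N \subseteq E$ such that $E/N$ is locally nilpotent. One sets $\tau(E, x^s) = \tau(N, x^s)$ for $s \geq 0$, and $\tau(E, x^s) = x^{\lfloor s \rfloor} \tau(E, x^{s - \lfloor s \rfloor})$ for $s<0$.
\end{Def}

Our proof will show, for tame $\mathcal{M}$, that models and their test modules exist and that the choice of model is irrelevant. In \cite[Definition 3.10]{St17} one passes to the image in $\colim_e {F^e}^! E$. This changes nothing, since $M$ is unit and the colimit is therefore $E$. Finally, $Gr_\tau^1 E$ denotes $\tau(E, x^{1-\eps})/\tau(E, x^1)$ for $0 < \eps \ll 1$, with the Cartier structure induced by $\kappa x^{p-1}$.

\subsection*{Stadnik's filtration}

\begin{Def}[{\cite[Definitions 3.4, 3.6]{Stadnik}}]
\label{DefV}
A (super-specializing) \emph{$V$-filtration} on $M$ along $x$ is an exhaustive, discrete, left-continuous, descending filtration by $R$-submodules $(V^t)_{t \in \mathbb{Q}}$ with the following properties.
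\begin{enumerate}[(i)]
\item $V^0$ is finitely generated.
\item $xV^t = V^{t+1}$ for $t \neq -1$.
\item $\alpha(V^t) \subseteq V^{pt}$.
\item If $Gr_V^t \neq 0$, then $\alpha$ induces an isomorphism $F_{R/(x)}^\ast Gr_V^t \to Gr_V^{pt}$.
\item $x: Gr_V^t \to Gr_V^{t+1}$ is bijective for $t \neq -1$.
\end{enumerate}
\end{Def}

Stadnik also requires the filtration to be separated. We never use this, and the conditions as listed are preserved by localization. By left-continuity (ii) holds for $t=-1$ as well, so that
\begin{equation}
\label{Periodic}
x^b V^t = V^{t+b} \quad \text{for all } t \in \mathbb{Q}, \ b \in \mathbb{Z}.
\end{equation}
In particular each $V^t$ is finitely generated and $(V^t)_x = M$.

A connected \emph{tamely ramified covering} of $\Spec R$ along $x$ is given by a normal domain $S \supseteq R$, finite over $R$ and \'etale over $D(x)$, such that above the generic points of $V(x)$ the ramification indices are prime to $p$ and the residue field extensions are separable (\cite[Definition 2.2.2]{GM}, \cite[Section 2.2]{Stadnik}). We call $M$ \emph{tame} if every closed point of $V(x)$ has a Zariski neighborhood with such a covering on which $\mathcal{M}$ becomes trivial, that is, isomorphic to $S_x^r$ with the entrywise Frobenius. A tame $M$ has a unique $V$-filtration (\cite[Theorem 3.15]{Stadnik}; see Remark \ref{Existence} for a proof).

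\section{The Cartier operator on the $V$-filtration}
\label{SectionCartier}

In this section we assume that $M$ is tame and show that, after a shift, $\kappa$ divides the index of the $V$-filtration by $p$. Every closed point of $V(x)$ has an affine neighborhood on which we are in the following situation.

\begin{Sit}
\label{Chart}
The ring $R$ has coordinates $x = x_1, \ldots, x_d$, and $\mathcal{M}$ is trivialized by a connected tamely ramified covering $R \subseteq S$. Thus $M \subseteq S_x \otimes M = S_x^r$, and $\alpha$ raises each entry to the $p$th power. For each minimal prime $\mathfrak{q}$ of $xS$ let $v_\mathfrak{q}$ be the valuation of $S_\mathfrak{q}$, scaled so that $v_\mathfrak{q}(x) = 1$. By tameness, all the value groups lie in $\frac{1}{n}\mathbb{Z}$ for some $n$ prime to $p$, and each residue field $k(\mathfrak{q})$ is finite and separable over $k(x_2, \ldots, x_d)$. For $m = (f_1, \ldots, f_r) \in M$ we put
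\[ v(m) = \min_{\mathfrak{q},\, i} v_\mathfrak{q}(f_i) \in \tfrac{1}{n} \mathbb{Z} \cup \{\infty\}. \]
Since $F^\ast M \to M$ is bijective, every $m \in M$ has a unique expansion
\begin{equation}
\label{Expansion}
m = \sum_{a \in \{0, \ldots, p-1\}^d} \bx^a \alpha(m_a), \qquad m_a \in M.
\end{equation}
\end{Sit}

\begin{Le}
\label{NoCancellation}
In Situation \ref{Chart} one has $v(m) = \min_a (a_1 + p\, v(m_a))$.
\end{Le}
\begin{proof}
We may treat one entry and one prime $\mathfrak{q}$ at a time. So consider $f = \sum_a \bx^a f_a^p$ with $f_a \in S_x$ not all zero. As $x_2, \ldots, x_d$ are units at $\mathfrak{q}$, the term with index $a$ has valuation $a_1 + p\, v_\mathfrak{q}(f_a)$. Let $A$ be the set of indices for which this is minimal, and fix $b \in A$. For $a \in A$ we have $n(a_1 - b_1) \in p\mathbb{Z}$. Since $p \nmid n$, this forces $a_1 = b_1$ and then $v_\mathfrak{q}(f_a) = v_\mathfrak{q}(f_b)$. Therefore $f/(x^{b_1} f_b^p)$ lies in $S_\mathfrak{q}$ and has residue class
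\[ \sum_{a \in A} x_2^{a_2} \cdots x_d^{a_d} \, \bigl(\overline{f_a/f_b}\bigr)^p \in k(\mathfrak{q}). \]
The monomials in this sum are distinct. They are linearly independent over $k(\mathfrak{q})^p$, because a $p$-basis of a field remains a $p$-basis of any finite separable extension. Hence the class is non-zero, and $v_\mathfrak{q}(f) = b_1 + p\, v_\mathfrak{q}(f_b)$.
\end{proof}

\begin{Le}
\label{VIsValuation}
In Situation \ref{Chart} any $V$-filtration on $M$ is given by $V^t = \{ m \in M \mid v(m) \geq t \}$.
\end{Le}
\begin{proof}
Denote the right-hand side by $U^t$, and put $u(m) = \sup \{ t \mid m \in V^t \}$. By discreteness and left-continuity a finite supremum is attained, so it suffices to show that $u = v$.

We have $xU^t = U^{t+1}$. Since $S$ is normal, $U^0 = M \cap S^r$, which is a finitely generated $R$-module. Both filtrations are exhaustive, so $V^0 \subseteq U^{-b}$ and $U^0 \subseteq V^{-b}$ for some integer $b$. Multiplying these inclusions by all integer powers of $x$ gives
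\begin{equation}
\label{Bounded}
u \leq v + b + 1 \quad \text{and} \quad v \leq u + b + 1.
\end{equation}

Clearly $v(\alpha(m)) = p\, v(m)$, and the same holds for $u$. Indeed, if $u(m) = \infty$ this follows from (iii). If $u(m) = t$ is finite, then $\overline{m} \neq 0$ in $Gr_V^t$. Since $1$ belongs to a basis of $R/(x)$ over its $p$th powers, $1 \otimes \overline{m} \neq 0$ in $F_{R/(x)}^\ast Gr_V^t$, and (iv) gives $u(\alpha(m)) = pt$. Now evaluate \eqref{Bounded} at $\alpha^e(m)$, divide by $p^e$ and let $e \to \infty$.
\end{proof}

We return to the global setting. Let $V$ be the $V$-filtration of $M$ and put
\[ W^s = V^{s-1} \otimes \omega_R \subseteq E. \]

\begin{Prop}
\label{Division}
If $M$ is tame, then $\kappa(W^{ps}) = W^s$ for all $s \in \mathbb{Q}$.
\end{Prop}
\begin{proof}
The assertion is Zariski local. Over $D(x)$ it says that $\kappa$ is surjective, which is clear from \eqref{CartierLocal} and \eqref{CartierOnM}. So we may work in Situation \ref{Chart}, where $W^s = \{ m \otimes \delta \mid v(m) \geq s-1 \}$ by Lemma \ref{VIsValuation}. Put $\mu = (p-1, \ldots, p-1)$. Applying \eqref{CartierLocal} and \eqref{CartierOnM} to the expansion \eqref{Expansion} gives
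\[ \kappa(m \otimes \delta) = m_\mu \otimes \delta. \]
If $v(m) \geq ps - 1$, then $p - 1 + p\, v(m_\mu) \geq ps-1$ by Lemma \ref{NoCancellation}, that is, $v(m_\mu) \geq s-1$. Conversely, if $v(m') \geq s-1$, then $m = \bx^\mu \alpha(m')$ satisfies $v(m) \geq ps-1$ and $m_\mu = m'$.
\end{proof}

Proposition \ref{Division} is the only consequence of tameness needed in Section \ref{SectionComparison}. We close this section with two complements.

\begin{Bem}
\label{Existence}
Lemma \ref{NoCancellation} also proves that the $V$-filtration exists. In Situation \ref{Chart} the filtration $U^t = \{ v \geq t \}$ has its jumps in $\frac{1}{n}\mathbb{Z}$. We have seen that it satisfies (i)--(iii), and (v) follows from $xU^t = U^{t+1}$. For (iv), let $t \in \frac{1}{n}\mathbb{Z}$ and expand $m \in U^{pt}$ as in \eqref{Expansion}. By the lemma every term lies in $U^{pt}$, and the terms with $a_1 \neq 0$ lie in $U^{>pt}$ because $p \nmid n$. The $m_a$ with $a_1 = 0$ lie in $U^t$, and $m \in U^{>pt}$ if and only if all of them lie in $U^{>t}$. This says that $F_{R/(x)}^\ast Gr_U^t \to Gr_U^{pt}$ is bijective.

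Now cover $V(x)$ by finitely many such charts. By Lemma \ref{VIsValuation} their filtrations agree on overlaps, so they glue with the constant filtration on $D(x)$ to the unique $V$-filtration of $M$. If $V(x) \neq \emptyset$ it is separated, since $M$ is torsion-free and $U$ is separated on any chart that meets $V(x)$.
\end{Bem}

\begin{Bsp}
The existence of a $V$-filtration alone does not imply the comparison. Let $R = k[x]$ and $\mathcal{M} = R_x \oplus R_x z$, where $z^p - z = x^{-1}$ and $\alpha$ is the $p$th power map. The valuation with $v(x) = 1$ and $v(z) = -1/p$ defines a $V$-filtration; here (iv) holds because $v(\alpha(m)) = p\, v(m)$ and all non-zero graded pieces are one-dimensional. We have $z \otimes dx \in W^{>0}$, whereas $\kappa(z \otimes dx) = -x^{-1} \otimes dx \notin W^{>0}$. Thus Proposition \ref{Division} fails, and $W^{>0} \neq \tau(E, x^0)$.
\end{Bsp}

\section{The comparison with the test module filtration}
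\label{SectionComparison}

We now check the definition of the test module directly. We continue to assume that $M$ is tame.

\begin{Le}
\label{FRegular}
For $0 \neq c \in R$ one has $\sum_{e \geq 1} \kappa_R^e(c\, \omega_R) = \omega_R$.
\end{Le}
\begin{proof}
We work in coordinates near a maximal ideal $\mathfrak{m}$. By Krull's intersection theorem, $c \notin \mathfrak{m}^q$ for some $q = p^e > 1$. In the expansion $c = \sum_a c_a^q \bx^a$ with $0 \leq a_i < q$, some $c_a$ is therefore not in $\mathfrak{m}$. Setting $b_i = q - 1 - a_i$, we get $\kappa_R^e(c\, \bx^b \delta) = c_a \delta$ from \eqref{CartierLocal}, and this generates $\omega_R$ at $\mathfrak{m}$.
\end{proof}

\begin{Prop}
\label{Minimality}
For $s \geq 0$ the module $W^{>s}$ is the smallest $s$-stable submodule $P \subseteq E$ such that $E/P$ is a torsion module.
\end{Prop}
\begin{proof}
For rational $b > 0$, equation \eqref{Periodic} and Proposition \ref{Division} give
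\[ \kappa^e(x^{\lceil sp^e \rceil} W^b) = W^{(\lceil sp^e \rceil + b)/p^e}. \]
The indices on the right are greater than $s$ and converge to $s$. Summing over $e$, we obtain
\begin{equation}
\label{Generate}
\mathcal{C}_+ W^b = W^{>s} \quad \text{for every } b > 0.
\end{equation}
In particular $W^{>s}$ is $s$-stable. The quotient $E/W^{>s}$ is torsion by \eqref{Periodic}.

Let $P$ be $s$-stable with $E/P$ torsion. Choose $0 \neq c \in R$ with $cW^0 \subseteq P$. Then $P_x \subseteq E$ contains $cE$. It is also stable under $\kappa$, because $\kappa(x^{\lceil sp \rceil - lp} P) \subseteq x^{-l} P$ for all $l \geq 0$. Hence $P_x$ contains
\[ \kappa^e(\alpha^e(m) \otimes c\eta) = m \otimes \kappa_R^e(c\eta) \]
for all $m \in M$, $\eta \in \omega_R$ and $e \geq 1$, and Lemma \ref{FRegular} shows that $P_x = E$. Since $W^0$ is finitely generated, $P \supseteq x^b W^0 = W^b$ for some integer $b>0$. By \eqref{Generate} we conclude that $P \supseteq \mathcal{C}_+ W^b = W^{>s}$.
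\end{proof}

The following theorem contains \cite[Theorem 5.23]{St17}, which is the case where $k$ is algebraically closed and $t \geq -1$.

\begin{Theo}
\label{Main}
Let $R$ be smooth over a perfect field, let $V(x) \subseteq \Spec R$ be a smooth hypersurface, and let $j_\ast \mathcal{M}$ be a tame unit $R[F]$-crystal. Then for every $t \in \mathbb{Q}$ and all $0 < \eps \ll 1$ one has
\[ V^t j_\ast \mathcal{M} \otimes \omega_R = \tau(j_\ast \mathcal{M} \otimes \omega_R, x^{t+1-\eps}). \]
Moreover, there is a natural isomorphism of Cartier modules over $R/(x)$
\[ Gr_\tau^1(j_\ast \mathcal{M} \otimes \omega_R) \cong Gr_V^0(j_\ast \mathcal{M}) \otimes_{R/(x)} \omega_{R/(x)}. \]
In particular, the unit $R/(x)[F]$-crystal $Gr_V^0$ and the Cartier crystal $Gr_\tau^1$ correspond to each other.
\end{Theo}
\begin{proof}
We may assume that $\mathcal{M} \neq 0$. By Proposition \ref{Division} we have $\kappa(W^0) = W^0$. For $b \geq 0$ and $e \gg 0$ we also have $\kappa^e(W^{-b}) = W^{-b/p^e} = W^0$, by left-continuity. So $W^0$ is a model of $E$.

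Let $N$ be any model and $s \geq 0$. As $E/N$ is locally nilpotent, $W^0 = \kappa^e(W^0) \subseteq N$ for $e \gg 0$, and hence $W^{>s} \subseteq N$. By \eqref{Generate} we have $\mathcal{C}_+ W^{>s} = W^{>s}$, so that $W^{>s} \subseteq \underline{N}$. Thus $\Supp \underline{N} = \Spec R$, and a submodule $P \subseteq N$ agrees with $\underline{N}$ at the generic point if and only if $E/P$ is torsion. Proposition \ref{Minimality} now says that $\tau(N, x^s)$ exists and equals $W^{>s}$. By \eqref{Periodic} and Definition \ref{DefTau} it follows that
\begin{equation}
\label{TauFormula}
\tau(E, x^s) = W^{>s} = V^{>s-1} \otimes \omega_R \quad \text{for all } s \in \mathbb{Q}.
\end{equation}
Since $V^{>t-\eps} = V^t$ for $0 < \eps \ll 1$, this proves the first assertion.

By \eqref{TauFormula} we have $Gr_\tau^1 E = Gr_V^0 \otimes \omega_R$. Let $\rho: \omega_R \to \omega_{R/(x)}$ be the adjunction map $dx \wedge \theta \mapsto \theta\vert_{V(x)}$. It is surjective with kernel $x\omega_R$, so
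\[ \mathrm{id} \otimes \rho: Gr_V^0 \otimes \omega_R \longrightarrow Gr_V^0 \otimes_{R/(x)} \omega_{R/(x)} \]
is an isomorphism of modules. Furthermore
\begin{equation}
\label{Residue}
\rho(\kappa_R(x^{p-1} \eta)) = \kappa_{R/(x)}(\rho(\eta)) \quad \text{for } \eta \in \omega_R.
\end{equation}
Indeed, in coordinates with $x_1 = x$ it suffices to take $\eta = f^p \bx^a \delta$ with $0 \leq a_i < p$. By \eqref{CartierLocal} both sides are then $\rho(f\delta)$ if $a = (0, p-1, \ldots, p-1)$, and zero otherwise.

By (iv), the group $Gr_V^0 \otimes \omega_R$ is generated by the elements $\alpha(\overline{m}) \otimes \eta$ with $m \in V^0$. By \eqref{CartierOnM}, the operator $\kappa x^{p-1}$ sends such an element to $\overline{m} \otimes \kappa_R(x^{p-1}\eta)$. The Cartier structure of the target sends its image $\alpha(\overline{m}) \otimes \rho(\eta)$ to $\overline{m} \otimes \kappa_{R/(x)}(\rho(\eta))$. So \eqref{Residue} shows that $\mathrm{id} \otimes \rho$ is an isomorphism of Cartier modules.
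\end{proof}

\begin{Bem}
It is stated in \cite[Remark 5.20]{St17} that the comparison can fail for negative exponents. The example there has $p=3$ and $E = j_\ast \omega_{R_x}$ with Cartier structure $\kappa_R x$, which corresponds to $\mathcal{M} = R_x \cdot x^{-1/2}$. In this case \eqref{TauFormula} gives $\tau(E, x^s) = x^{\lfloor s + 1/2 \rfloor} \omega_R$ for $s \geq 0$. Definition \ref{DefTau} then yields $\tau(E, x^{-\eps}) = x^{-1} \tau(E, x^{1-\eps}) = \omega_R$, rather than the value $x^{-1}\omega_R$ used in that remark. With this correction the two modules compared there are equal.
\end{Bem}

\end{document}
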